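\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}[theorem]{Main theorem}
\newtheorem{stretching}[theorem]{Stretching lemma}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\length}{length}
\newcommand{\parbf}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{Involutes and the total curvature of\\ minimizing geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that minimizing geodesics on convex surfaces in $\RR^3$
have total curvature at most $64$.
The argument works in every dimension.
\end{abstract}

\section{Introduction}

How much can a shortest path on a convex surface turn?
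This was asked by Dmitry Burago, and also in \cite{AHSV}, \cite{pach} and \cite{BKZ}.
Lebedeva and Petrunin \cite{LP} proved that there is a universal bound;
their constant is $1000^{1000}$.
This note gives a different and much shorter proof of their theorem,
with a smaller constant.

\begin{main}\label{thm:main}
Every minimizing geodesic on a convex surface in $\RR^3$
has total curvature at most $64$.
\end{main}

The number $64$ cannot be replaced by $2\pi$, the sharp constant for convex
plane curves; this was shown by B\'ar\'any, Kuperberg and Zamfirescu \cite{BKZ}.
Our proof also gives a bound for convex hypersurfaces in $\RR^m$ that depends
only on $m$ (Theorem~\ref{thm:m}).
This answers the open question at the end of the arXiv version of \cite{LP}.

Here is the earlier work closest to this note.

\begin{itemize}
\item Liberman \cite{liberman} and Usov \cite{usov} obtained bounds that depend
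on the shape of the surface; see also \cite{BKZ}.

\item The proof in \cite{LP} passes to an arc of nearly constant direction.
It then studies the order in which this arc crosses a shadow boundary, using the
Gauss--Bonnet formula and a separate estimate for spiraling arcs.
From that proof we keep only the reduction to smooth surfaces.

\item The stretching lemma, which tells where the involute of a minimizing
geodesic can lie, goes back to Milka \cite{milka}.
It is stated in the final remarks of \cite{LP}, but is not used there.
Our proof of it follows the one in Petrunin's problem collection \cite{puzzles}.

\item Manselli and Pucci \cite{MP} bounded the length of a curve that keeps
moving away from all its earlier positions.
Following \cite{DDDL}, we call such curves self-expanded.
We reprove the bound by the method of \cite{MP}, which tracks the mean width of
the convex hull.
For the role of plane involutes in this subject, see \cite{MP} and \cite{LMV}.
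\end{itemize}

The contribution of this note is to connect the last two results and to deduce
the main theorem from them.
Both are proved below in full.

\parbf{Idea of the proof.}
Think of a minimizing geodesic $\gamma$ of length $\ell$ as a thread lying on
the surface, and unwind it from one end, keeping it taut.
The free end traces the involute of $\gamma$.
Its speed is $t\cdot\kappa(t)$, where $\kappa$ is the curvature of $\gamma$.
By the stretching lemma, the involute is self-expanded.
It also stays within distance $\ell$ of the fixed end of the thread, and
therefore its length is at most $32\cdot\ell$.
Unwinding from the other end gives the speed $(\ell-t)\cdot\kappa(t)$ and the
same bound.
The two speeds add up to $\ell\cdot\kappa(t)$, and the theorem follows.

\section{Preliminaries}

\parbf{Total curvature.}
To a polygonal line inscribed in a curve, assign the sum of its exterior angles.
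The least upper bound of these sums is the \emph{total curvature} of the curve.
For a smooth unit-speed curve $\gamma$ it equals $\int|\ddot\gamma(t)|\,dt$;
see \cite{AR}.

\parbf{Convex surfaces.}
Throughout, $K$ is a closed convex set with nonempty interior, and
$\Sigma=\partial K$ is the corresponding \emph{convex surface}.
We call $\Sigma$ \emph{closed} if $K$ is compact, and \emph{strictly convex} if
it contains no line segments.
A curve in $\Sigma$ is a \emph{minimizing geodesic} if each of its compact arcs
is shortest among the curves in $\Sigma$ with the same ends.

We use two classical facts, valid in all dimensions.
The first is that the nearest-point projection to a closed convex set does not
increase distances, and sends exterior points to the boundary.
The second is needed only in the next proposition:
\emph{if $\gamma\colon[0,\ell]\to\Sigma$ is a minimizing geodesic on a closed
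convex surface and $0<a<b<\ell$, then $\gamma|_{[a,b]}$ is the only minimizing
geodesic from $\gamma(a)$ to $\gamma(b)$.}
This holds because $\Sigma$ has nonnegative curvature in the sense of Alexandrov
\cite{alexandrov,AKP-convex}, and geodesics in such spaces do not branch
\cite[8.37]{AKP}.

\begin{proposition}\label{prop:smooth}
An upper bound for the total curvature of minimizing geodesics that holds on all
smooth closed strictly convex surfaces holds on all convex surfaces.
\end{proposition}

\begin{proof}
Let $\gamma$ be a minimizing geodesic on $\Sigma=\partial K$.
An inscribed polygonal line involves only a compact arc, so we may assume that
$\gamma$ is such an arc.
Intersecting $K$ with a large ball keeps $\gamma$ minimizing, so we may assume
that $K$ is compact.
The angles of an inscribed polygonal line depend continuously on its vertices,
so we may also trim both ends of $\gamma$.
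After that, $\gamma\colon[0,\ell]\to\Sigma$ is the only unit-speed minimizing
geodesic from $\gamma(0)$ to $\gamma(\ell)$.

Place the origin in the interior of $K$.
Choose convex bodies $K_n$ with smooth strictly convex boundaries $\Sigma_n$
such that
\[K\subset K_n\subset(1+\tfrac1n)\cdot K.\]
(Mollify the gauge function of $K$, add $\eps\cdot|x|^2$, and take a sublevel set.)
The projection of the curve $(1+\tfrac1n)\cdot\gamma$ to $K_n$ lies in
$\Sigma_n$ and has length at most $(1+\tfrac1n)\cdot\ell$.
Its ends converge to those of $\gamma$.
Join these ends by a constant-speed minimizing geodesic
$\gamma_n\colon[0,\ell]\to\Sigma_n$.

By the Arzel\`a--Ascoli theorem, a subsequence of $\gamma_n$ converges to a
$1$-Lipschitz curve $[0,\ell]\to\Sigma$ from $\gamma(0)$ to $\gamma(\ell)$.
By uniqueness, this curve is $\gamma$.
Thus any polygonal line inscribed in $\gamma$ is a limit of polygonal lines
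inscribed in the $\gamma_n$, and the bound passes to the limit.
\end{proof}

\section{Involutes}\label{sec:involutes}

In this section $\Sigma=\partial K$ is smooth, closed and strictly convex, and
$\gamma\colon[0,\ell]\to\Sigma$ is a unit-speed minimizing geodesic.
Let $\nu(t)$ be the outer unit normal at $\gamma(t)$, and let
\[H_t=\{\,x : \langle x-\gamma(t),\nu(t)\rangle\le0\,\}\]
be the supporting half-space of $K$ at this point.
Since $\gamma$ is a geodesic and $K$ is convex, we have
$\ddot\gamma=-\kappa\cdot\nu$, where $\kappa=|\ddot\gamma|$.

The \emph{involute} of $\gamma$ is the curve
\[\alpha(t)=\gamma(t)-t\cdot\dot\gamma(t).\]
The point $\alpha(t)$ lies in the tangent plane $\partial H_t$.
By strict convexity, $\alpha(t)\notin K$ for $t>0$.
Differentiating, we get
\begin{equation}\label{eq:velocity}
\dot\alpha(t)=t\cdot\kappa(t)\cdot\nu(t).
\end{equation}

\begin{stretching}\label{lem:stretching}
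If $0\le s\le t\le\ell$, then $\alpha(s)\in H_t$.
\end{stretching}

\begin{proof}
Fix $t$, and let $W$ be the complement of the interior of $K$.
For $x\in W$, let $f(x)$ be the infimum of lengths of curves in $W$ from $x$ to
$\gamma(t)$.

Projection to $K$ turns a curve in $W$ into a curve in $\Sigma$ that is not
longer.
Since $\gamma$ is minimizing and $\alpha(0)=\gamma(0)$, it follows that
\[f(\alpha(0))=t.\]

Let us show that $f\circ\alpha$ is nondecreasing.
Fix $r\in(0,\ell)$.
The projection to $H_r$ maps $W$ to itself, fixes $\gamma(t)$, and does not
increase lengths.
By \eqref{eq:velocity}, it sends $\alpha(r)+\eps\cdot\dot\alpha(r)$ to
$\alpha(r)$ for any $\eps>0$.
Also, $f$ is $1$-Lipschitz in a small ball around $\alpha(r)$, because
$\alpha(r)\notin K$.
Hence, as $\eps\to0^+$,
\[f(\alpha(r+\eps))
=f\bigl(\alpha(r)+\eps\cdot\dot\alpha(r)\bigr)+o(\eps)
\ge f(\alpha(r))+o(\eps).\]
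So $(f\circ\alpha)'\ge0$ wherever this derivative exists.
Since $\alpha$ is a smooth curve in $W$, the function $f\circ\alpha$ is
Lipschitz, and therefore it is nondecreasing.

Now suppose that $\alpha(s)\notin H_t$ for some $s<t$.
Then the line segment from $\alpha(s)$ to $\gamma(t)$ lies in $W$, and
\[t\le f(\alpha(s))
\le|\alpha(s)-\gamma(t)|
\le s+|\gamma(s)-\gamma(t)|
<t;\]
the last inequality holds because $\gamma|_{[s,t]}$ is not a line segment.
This is a contradiction.
\end{proof}

A smooth curve $\alpha$ is called \emph{self-expanded} if
\[\langle\alpha(t)-\alpha(s),\dot\alpha(t)\rangle\ge0
\quad\text{whenever}\quad s\le t.\]
Equivalently, for each $s$ the distance $|\alpha(t)-\alpha(s)|$ is nondecreasing
for $t\ge s$.
The velocity $\dot\alpha$ is allowed to vanish.

\begin{corollary}\label{cor:involute}
The involute of $\gamma$ is self-expanded, and it lies in the closed ball of
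radius $\ell$ centered at $\gamma(\ell)$.
\end{corollary}

\begin{proof}
If $s\le t$, then $\alpha(s)\in H_t$ and $\alpha(t)\in\partial H_t$, so
$\langle\alpha(t)-\alpha(s),\nu(t)\rangle\ge0$.
Together with \eqref{eq:velocity}, this gives the first statement.
For the second, note that $|\alpha(t)-\gamma(t)|=t$ and
$|\gamma(t)-\gamma(\ell)|\le\ell-t$.
\end{proof}

\section{Self-expanded curves}\label{sec:expanded}

The next statement is the theorem of Manselli and Pucci \cite{MP}, with a
constant chosen to keep the proof short.

\begin{proposition}\label{prop:length}
If a smooth self-expanded curve $\alpha\colon[0,\ell]\to\RR^3$ lies in a closed
ball of radius $R$, then $\length\alpha\le32\cdot R$.
\end{proposition}

We need the following crude form of Jung's theorem on the sphere.

\begin{lemma}\label{lem:cone}
Let $X\subset\RR^3$ be a set such that $\langle x,y\rangle\ge0$ for all
$x,y\in X$.
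Then there is a unit vector $w$ such that
$\langle x,w\rangle\ge\tfrac12\cdot|x|$ for all $x\in X$.
\end{lemma}

\begin{proof}
Discarding zero, normalizing and taking the closure, we may assume that $X$ is a
nonempty compact set of unit vectors.
Let $z$ be the point of its convex hull nearest to the origin.
By Carath\'eodory's theorem, $z$ is a convex combination
$\lambda_1\cdot x_1+\dots+\lambda_4\cdot x_4$ of four points of $X$.
Therefore
\[|z|^2\ge\lambda_1^2+\dots+\lambda_4^2\ge\tfrac14.\]
By the choice of $z$, we have $\langle x,z\rangle\ge|z|^2$ for all $x\in X$.
Take $w=z/|z|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:length}]
Assume that the ball is centered at the origin.
For $u\in\Sph^2$, set
\[h_t(u)=\max_{s\le t}\,\langle\alpha(s),u\rangle,
\qquad
M(t)=\int_{\Sph^2}h_t(u)\,du.\]
Both are nondecreasing in $t$.
Moreover, $M(0)=0$ and $M(\ell)\le4\pi\cdot R$.
So it is enough to show that
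\begin{equation}\label{eq:growth}
M'(t)\ge\tfrac\pi8\cdot|\dot\alpha(t)|
\end{equation}
at every $t\in(0,\ell)$ where $M$ is differentiable.

Fix such a $t$, and consider the chords $x_s=\alpha(t)-\alpha(s)$ for $s\le t$.
If $r\le s\le t$, then, since $\alpha$ is self-expanded,
\[|x_r-x_s|=|\alpha(s)-\alpha(r)|\le|\alpha(t)-\alpha(r)|=|x_r|.\]
Squaring, we get $\langle x_r,x_s\rangle\ge0$.
Lemma~\ref{lem:cone} provides a unit vector $w$ such that
$\langle x_s,w\rangle\ge\tfrac12\cdot|x_s|$ for all $s\le t$.
Dividing by $t-s$ and letting $s\to t$, we also get
\begin{equation}\label{eq:w}
\langle\dot\alpha(t),w\rangle\ge\tfrac12\cdot|\dot\alpha(t)|.
\end{equation}

Let $D\subset\Sph^2$ be the cap of angular radius $\tfrac\pi6$ centered at $w$.
Every nonzero chord $x_s$ makes an angle at most $\tfrac\pi3$ with $w$, so
$\langle x_s,u\rangle\ge0$ for all $u\in D$ and $s\le t$.
In other words, $h_t(u)=\langle\alpha(t),u\rangle$ for $u\in D$.
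Consequently, for small $\eps>0$,
\[M(t+\eps)-M(t)
\ge\int_D\bigl(h_{t+\eps}(u)-h_t(u)\bigr)\,du
\ge\int_D\langle\alpha(t+\eps)-\alpha(t),u\rangle\,du.\]
By symmetry, $\int_Du\,du$ is a multiple of $w$.
The coefficient is the area of the projection of $D$ to the plane $w^\perp$,
which is a disc of radius $\tfrac12$.
Thus $\int_Du\,du=\tfrac\pi4\cdot w$, and
\[M'(t)\ge\tfrac\pi4\cdot\langle\dot\alpha(t),w\rangle.\]
Now \eqref{eq:growth} follows from \eqref{eq:w}.
\end{proof}

\section{Assembling the proof}

By Proposition~\ref{prop:smooth}, we may assume that $\Sigma$ and
$\gamma\colon[0,\ell]\to\Sigma$ are as in Section~\ref{sec:involutes}.
By \eqref{eq:velocity}, Corollary~\ref{cor:involute} and
Proposition~\ref{prop:length},
\[\int_0^\ell t\cdot\kappa(t)\,dt=\length\alpha\le32\cdot\ell.\]
The same inequality for the reversed geodesic $t\mapsto\gamma(\ell-t)$ reads
\[\int_0^\ell(\ell-t)\cdot\kappa(t)\,dt\le32\cdot\ell.\]
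Adding the two and dividing by $\ell$, we obtain
\[\int_0^\ell\kappa(t)\,dt\le64.\]
This proves the main theorem.\qed

\section{Final remarks}

The dimension entered the proof only through the constants in
Section~\ref{sec:expanded}.
Denote by $v_k$ the volume of the unit ball in $\RR^k$.

\begin{theorem}\label{thm:m}
Let $m\ge2$.
Every minimizing geodesic on a convex hypersurface in $\RR^m$ has total
curvature at most
\[C_m=2\cdot m\cdot(m+1)^{m/2}\cdot\frac{v_m}{v_{m-1}}.\]
\end{theorem}

\begin{proof}
Proposition~\ref{prop:smooth} and Section~\ref{sec:involutes} carry over word
for word.
In Lemma~\ref{lem:cone}, Carath\'eodory's theorem now gives $m+1$ points, so
$\tfrac12$ is replaced by $\delta=1/\sqrt{m+1}$.
In the proof of Proposition~\ref{prop:length}, take the cap
$D\subset\Sph^{m-1}$ of angular radius $\arcsin\delta$.
Then $\int_Du\,du=v_{m-1}\cdot\delta^{m-1}\cdot w$, and hence
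\[M'(t)\ge v_{m-1}\cdot\delta^m\cdot|\dot\alpha(t)|.\]
Since $M(\ell)\le m\cdot v_m\cdot R$, we get
$\length\alpha\le\tfrac12\cdot C_m\cdot R$.
It remains to add the estimates for the two involutes, as above.
\end{proof}

For $m=3$ the formula gives $64$.
We made no attempt to optimize the constants.
The sharp bound in $\RR^3$ is expected in \cite{LP} to be only a little larger
than $2\pi$; our argument does not determine it.

\begin{thebibliography}{99}

\bibitem{AHSV}
Agarwal, P. K.; Har-Peled, S.; Sharir, M.; Varadarajan, K. R.,
``Approximating shortest paths on a convex polytope in three dimensions''.
\textit{J. ACM} 44.4 (1997), pp. 567--584.

\bibitem{AKP-convex}
Alexander, S.; Kapovitch, V.; Petrunin, A.,
``An optimal lower curvature bound for convex hypersurfaces in Riemannian manifolds''.
\textit{Illinois J. Math.} 52.3 (2008), pp. 1031--1033.

\bibitem{AKP}
Alexander, S.; Kapovitch, V.; Petrunin, A.,
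\textit{Alexandrov geometry: foundations.}
\texttt{arXiv:1903.08539}.

\bibitem{alexandrov}
Alexandrov, A. D.,
\textit{Intrinsic geometry of convex surfaces} (in Russian).
OGIZ, Moscow--Leningrad, 1948.

\bibitem{AR}
Alexandrov, A. D.; Reshetnyak, Yu. G.,
\textit{General theory of irregular curves.}
Kluwer, Dordrecht, 1989.

\bibitem{BKZ}
B\'ar\'any, I.; Kuperberg, K.; Zamfirescu, T.,
``Total curvature and spiralling shortest paths''.
\textit{Discrete Comput. Geom.} 30.2 (2003), pp. 167--176.

\bibitem{DDDL}
Daniilidis, A.; David, G.; Durand-Cartagena, E.; Lemenant, A.,
``Rectifiability of self-contracted curves in the Euclidean space and applications''.
\textit{J. Geom. Anal.} 25 (2015), pp. 1211--1239.

\bibitem{LP}
Lebedeva, N.; Petrunin, A.,
``On the total curvature of minimizing geodesics on convex surfaces''.
\textit{St. Petersburg Math. J.} 29.1 (2018), pp. 139--153;
\texttt{arXiv:1511.07911}.

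\bibitem{liberman}
Liberman, I. M.,
``Geodesic lines on convex surfaces'' (in Russian).
\textit{Dokl. Akad. Nauk SSSR} 32.5 (1941), pp. 310--313.

\bibitem{LMV}
Longinetti, M.; Manselli, P.; Venturi, A.,
``Bounding regions to plane steepest descent curves of quasiconvex families''.
\textit{J. Appl. Math.} (2016), article 4873276.

\bibitem{MP}
Manselli, P.; Pucci, C.,
``Maximum length of steepest descent curves for quasi-convex functions''.
\textit{Geom. Dedicata} 38 (1991), pp. 211--227.

\bibitem{milka}
Milka, A. D.,
``Shortest lines on convex surfaces'' (in Russian).
\textit{Dokl. Akad. Nauk SSSR} 248.1 (1979), pp. 34--36.

\bibitem{pach}
Pach, J.,
``Folding and turning along geodesics in a convex surface''.
\textit{Geombinatorics} 7.2 (1997), pp. 61--65.

\bibitem{puzzles}
Petrunin, A.,
\textit{Puzzles in geometry that I know and love.}
\texttt{arXiv:0906.0290}.

\bibitem{usov}
Usov, V. V.,
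``On the length of the spherical image of a geodesic on a convex surface'' (in Russian).
\textit{Sibirsk. Mat. Zh.} 17.1 (1976), pp. 233--236.

\end{thebibliography}
\end{document}
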